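\documentclass[letterpaper,10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\setlist[enumerate,1]{label={\upshape(\alph*)}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\sym}{\mathsf{sym}}
\newcommand{\hsm}{\mathsf{hsm}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Cd}[1]{\ensuremath{(\mathrm{C}_{#1})}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\per}{per}

\begin{document}

\title[Maclaurin's inequality for repeated lists]{Maclaurin's inequality for repeated lists and the Hal\'asz--Sz\'ekely means}
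\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend Maclaurin's inequality so that it compares symmetric means of a list repeated different numbers of times. It follows that the symmetric means of repeated lists decrease to the Hal\'asz--Sz\'ekely mean, which answers a question of Bochi, Iommi and Ponce, and that the symmetric means of any list interlace with its Hal\'asz--Sz\'ekely means. We compute best constants and give a necessary and sufficient condition for one of the repeated symmetric means to dominate another. We also determine exactly which Hal\'asz--Sz\'ekely means dominate a given symmetric mean.
\end{abstract}

\maketitle

\section{Introduction}

Between the arithmetic and the geometric mean lies a chain of other means, whose study goes back to Newton and Maclaurin. For a list $x=(x_1,\dots,x_n)$ of nonnegative numbers and $1\le k\le n$, let $E_k(x)$ be the elementary symmetric polynomial of degree $k$, and put
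\[
\sym_k(x)\coloneqq\Bigl(E_k(x)\big/\tbinom nk\Bigr)^{1/k}.
\]
Maclaurin's inequality says that these \emph{symmetric means} do not increase with $k$: see \cite[p.~52]{HLP}.

The two ends of the chain depend only on the distribution of the entries. The other means also depend on the length of the list, and they change when $x$ is replaced by the list $x^{(m)}$ made of $m$ copies of $x$. Their behavior on long random lists was found by Hal\'asz and Sz\'ekely \cite{HS}. Bochi, Iommi and Ponce \cite{BIP} turned the limit formula into a family of means $\hsm_c$, $0\le c\le1$, the \emph{Hal\'asz--Sz\'ekely} or \emph{HS means}. Their first main result \cite[Theorem~3.4]{BIP} is
\begin{equation}\label{e.BIP}
\hsm_{k/n}(x)\le\sym_k(x)\le\frac{\binom nk^{-1/k}}{B(k/n)}\,\hsm_{k/n}(x),
\qquad B(c)\coloneqq c(1-c)^{\frac{1-c}{c}} .
\end{equation}
They deduced that $\sym_{km}(x^{(m)})\to\hsm_{k/n}(x)$ as $m\to\infty$, and asked whether this sequence always decreases \cite[Question~3.3]{BIP}. The closest earlier result that we know is due to Cellarosi, Hensley, Miller and Wellens \cite[Lemma~4.1]{CHMW}, and concerns $n=2$, $k=1$ and large $m$.

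We answer the question affirmatively, as a case of a Maclaurin inequality with two parameters:
\[
\frac{k_1}{m_1}\le\frac{k_2}{m_2}\quad\text{and}\quad\frac{k_1-1}{m_1}\le\frac{k_2-1}{m_2}
\qquad\Longrightarrow\qquad
\sym_{k_2}\bigl(x^{(m_2)}\bigr)\le\sym_{k_1}\bigl(x^{(m_1)}\bigr).
\]
If $k_1>m_1$, both conditions are necessary for the conclusion to hold for lists of every length. Equality in the first condition gives the decreasing sequence. Equality in the second gives an increasing companion sequence, which leads to an upper bound with no correcting factor:
\begin{equation}\label{e.interlace}
\hsm_{k/n}(x)\le\sym_k(x)\le\hsm_{(k-1)/n}(x).
\end{equation}
We also treat lists of a fixed length $n$. We give a criterion that decides, for all values of the parameters, whether one repeated symmetric mean dominates another. We find the best constant in $\sym_k\le K\,\hsm_c$ for every $c\le k/n$; the upper bound in \eqref{e.BIP} is the endpoint $c=k/n$.

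The proofs study local maxima of the ratio of two means. Reducing an extremal problem for symmetric functions to lists with few distinct entries is an old idea, used notably by Hoeffding \cite{Hoeffding}. His argument needs functions that are affine in each variable, and repetition destroys this property. We use instead an identity that expresses a second derivative through first derivatives, with coefficients linear in $(k,m)$. It is a form of the Euler--Poisson--Darboux equation. Indeed, our means are formally Carlson's hypergeometric means \cite{Carlson} with a negative parameter. For positive values, monotonicity in that parameter was studied by Carlson and Tobey \cite{CT}.

Section~\ref{s.results} contains the statements and their consequences for HS means. Section~\ref{s.local} describes the local maxima. In Section~\ref{s.proofs} we complete the proofs and comment on permanents and Muirhead means.

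\section{Comparison between repeated symmetric means}\label{s.results}

\subsection{Definitions and known facts}

Let $\R_+\coloneqq[0,\infty)$ and $\R_{++}\coloneqq(0,\infty)$. For $x\in\R_+^n$ and integers $m\ge1$, $1\le k\le nm$, write
\[
\sym_{k,m}(x)\coloneqq\sym_k\bigl(x^{(m)}\bigr).
\]
This vanishes exactly when $x$ has fewer than $k/m$ positive entries. Let $\one_j\in\R_+^n$ consist of $j$ ones followed by zeros, so that
\[
\sym_{k,m}(\one_j)=\Bigl(\tbinom{jm}{k}\big/\tbinom{nm}{k}\Bigr)^{1/k}.
\]
The HS means are given by $\hsm_0\coloneqq\sym_1$ and, with $B(1)\coloneqq1$,
\[
\hsm_c(x)\coloneqq B(c)\inf_{r>0}r^{-\frac{1-c}{c}}\prod_{a=1}^n(x_a+r)^{\frac1{cn}}\qquad(0<c\le1).
\]
We use the following facts from \cite{BIP}, and only in statements about HS means.
\begin{enumerate}[label=(H\arabic*)]
\item The function $c\mapsto\hsm_c(x)$ is nonincreasing. On $(0,1]$ it is continuous from the left, and it is continuous except possibly where $cn$ equals the number of positive entries of $x$ (Proposition~2.6 and Theorem~4.6).
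\item $\hsm_{k/(nm)}\le\sym_{k,m}\le(9k)^{1/(2k)}\hsm_{k/(nm)}$ (Theorem~3.4 and Lemma~3.5).
\item $\hsm_c(\one_j)$ equals $B(c)/B(cn/j)$ if $0<c\le j/n$, and $0$ if $c>j/n$ (Example~2.13).
\end{enumerate}

Throughout, we compare two means, with parameters $(k_1,m_1)$ and $(k_2,m_2)$, and we put $t_i\coloneqq k_i/m_i\le n$. The inequality under study is
\begin{equation}\label{e.comp}
\sym_{k_2,m_2}(x)\le\sym_{k_1,m_1}(x).
\end{equation}
The comparison is \emph{trivial} if $(k_1,m_1)=(k_2,m_2)$, or $k_1=k_2=1$, or $t_1=t_2=n$. In these cases the two means coincide. For $0\le d\le1$, consider the condition
\[
\frac{k_1-d}{m_1}\le\frac{k_2-d}{m_2}.\tag{$\mathrm{C}_d$}
\]

\subsection{A Maclaurin inequality with two parameters}

Here is our first main result. The three theorems of this section are proved in Section~\ref{s.proofs}.

\begin{theorem}\label{t.main}
If \Cd0 and \Cd1 hold, then \eqref{e.comp} holds for all $x\in\R_+^n$. For a nontrivial comparison, equality holds if and only if $x$ is constant or both sides vanish.

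Conversely, if $k_1>m_1$ and \eqref{e.comp} holds for all lists of all sufficiently large lengths, then \Cd0 and \Cd1 hold.
\end{theorem}

\begin{corollary}\label{c.monotone}
Let $x\in\R_+^n$.
\begin{enumerate}
\item For $1\le k\le n$, the sequence $m\mapsto\sym_{km,m}(x)$ is nonincreasing, with limit $\hsm_{k/n}(x)$. It is strictly decreasing if $k<n$ and $x$ is nonconstant with at least $k$ positive entries.
\item For $1\le k<n$, the sequence $m\mapsto\sym_{km+1,m}(x)$ is nondecreasing and bounded by $\hsm_{k/n}(x)$. It converges to this bound unless $x$ has exactly $k$ positive entries.
\item The inequalities \eqref{e.interlace} hold for $1\le k\le n$.
\end{enumerate}
\end{corollary}

\begin{proof}
The monotonicity statements are cases of Theorem~\ref{t.main}, and the limit in (a) comes from (H2). The theorem also gives $\sym_{km+1,m}\le\sym_{km',m'}$ for all $m,m'$. Letting $m'\to\infty$ gives the bound in (b), and the convergence follows from (H1) and (H2). Finally, (c) is the case $m=1$ of (a) and (b), together with $\sym_1=\hsm_0$.
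\end{proof}

\subsection{Lists of a fixed length}

When \eqref{e.comp} fails, one asks by how much.

\begin{theorem}\label{t.constant}
Assume \Cd0, and assume either that \Cd{1/2} holds or that $t_2$ is an integer. Then the least $K$ such that $\sym_{k_2,m_2}\le K\,\sym_{k_1,m_1}$ on $\R_+^n$ is
\[
K=\max_{t_2\le j\le n}\frac{\sym_{k_2,m_2}(\one_j)}{\sym_{k_1,m_1}(\one_j)} .
\]
\end{theorem}

In particular, there is a sharp comparison between any two terms of the decreasing sequence. Inequality \eqref{e.BIP} is its limit for $m=1$ and $m'\to\infty$.

\begin{corollary}\label{c.twosided}
For $1\le k\le n$ and $m<m'$,
\[
\sym_{km',m'}\le\sym_{km,m}\le
\frac{\binom{nm'}{km'}^{1/(km')}}{\binom{nm}{km}^{1/(km)}}\,\sym_{km',m'},
\]
with equality at $\one_n$ on the left and at $\one_k$ on the right.
\end{corollary}

\begin{proof}
The first inequality is Corollary~\ref{c.monotone}(a). For the second, apply Theorem~\ref{t.constant}. By Lemma~\ref{l.Psi}(b) below, the maximum is attained at $j=k$.
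\end{proof}

The next result has no restriction on the parameters in its first part.

\begin{theorem}\label{t.criterion}
Fix $n$, $(k_1,m_1)$ and $(k_2,m_2)$.
\begin{enumerate}
\item Inequality \eqref{e.comp} holds on $\R_+^n$ if and only if it holds for all lists of the form $(y,1,\dots,1,0,\dots,0)$, where $y>0$ and either block may be empty.
\item If $t_1\le t_2\le n-1$, then it holds on $\R_+^n$ if and only if it holds for the two lists $\one_{\lceil t_2\rceil}$ and $\one_{n-1}$.
\end{enumerate}
\end{theorem}

We will see that $t_1\le t_2$ is necessary whenever $t_1>1$. So the one-variable test in (a) is needed only when $t_2<t_1\le1$ or $t_2>n-1$.

\subsection{Symmetric means and HS means}

We can now give the optimal upper bounds for $\sym_k$ in terms of one HS mean.

\begin{corollary}\label{c.HS}
Let $1\le k\le n$ and $0<c\le k/n$, and put
\[
K_j\coloneqq\Bigl(\tbinom jk\big/\tbinom nk\Bigr)^{1/k}\,\frac{B(cn/j)}{B(c)}\qquad(k\le j\le n).
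\]
\begin{enumerate}
\item The least $K$ such that $\sym_k\le K\,\hsm_c$ on $\R_+^n$ is $\max_jK_j$.
\item If $k<n$, then $\sym_k\le\hsm_c$ on $\R_+^n$ if and only if $K_k\le1$ and $K_{n-1}\le1$.
\end{enumerate}
For $c>k/n$, no finite constant $K$ works.
\end{corollary}

\begin{proof}
By (H3), $K_j=\sym_k(\one_j)/\hsm_c(\one_j)$, and $\hsm_c(\one_k)=0$ when $c>k/n$. This gives the necessity statements.

Take $(k_2,m_2)=(k,1)$ and $(k_1,m_1)=(\lfloor cnm\rfloor,m)$ with $m$ large. By (H1) and (H2), we have $\sym_{k_1,m_1}\ge\hsm_c$, and $\sym_{k_1,m_1}\to\hsm_c$ pointwise as $m\to\infty$. Hence Theorem~\ref{t.constant} gives $\sym_k\le(\max_jK_j)\,\sym_{k_1,m_1}$. If $K_k,K_{n-1}\le1$, then Theorem~\ref{t.criterion}(b) gives $\sym_k\le\sym_{k_1,m_1}$. Let $m\to\infty$.
\end{proof}

\begin{remark}
For fixed $k$ and fixed $t\in(k-1,k]$, taking $c=t/n$ gives
\[
\log K_{n-1}=\frac1k\log\Bigl(1-\frac kn\Bigr)-\frac1t\int_0^t\log\Bigl(1-\frac1{n-u}\Bigr)du=\frac{t-(k-1)}{2n^2}+O(n^{-3}).
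\]
So the number $k-1$ in \eqref{e.interlace} cannot be replaced by any larger number independent of $n$.
\end{remark}

\section{Local maxima of the ratio of two means}\label{s.local}

Put $P(z)\coloneqq\prod_{a=1}^n(1+x_az)$, and let $[z^k]$ denote extraction of a coefficient. We work with the unnormalized functions
\[
F(x)\coloneqq E_k\bigl(x^{(m)}\bigr)^{1/k}=\bigl([z^k]P^m\bigr)^{1/k}.
\]
They do not change when zeros are appended to $x$. Subscripts $1$ and $2$ on $F$, and on the quantities $\delta$ and $f$ below, refer to the two choices of $(k,m)$. The ratio $R\coloneqq F_2/F_1$ is symmetric and scale invariant, and \eqref{e.comp} says that $R(x)\le R(\one_n)$.

\subsection{A second order identity}

Let $x\in\R_{++}^n$. Choose $k$ of the $nm$ positions of $x^{(m)}$ at random, with probability proportional to the product of the chosen entries. A position has \emph{type} $a$ if it carries a copy of $x_a$. Let $\pi_a$ be the probability that a given position of type $a$ is chosen. Let $\pi_{ab}$ be the probability that two given distinct positions, of types $a$ and $b$, are both chosen. Then
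\[
w_a\coloneqq x_a\,\partial_a\log F=m\pi_a/k,\qquad \textstyle\sum_aw_a=1 .
\]
Exchanging the two positions gives an identity familiar in sampling theory (compare \cite{CDL}):
\begin{equation}\label{e.swap}
x_b(\pi_a-\pi_{ab})=x_a(\pi_b-\pi_{ab}).
\end{equation}
If $k<nm$, both sides are positive, so $x_a<x_b$ implies $w_a<w_b$. If $k=nm$, all $w_a$ equal $1/n$.

Suppose that $x$ is nonconstant. Let $A$ be either the set of indices where $x$ is minimal or the set where it is maximal. Put $r\coloneqq|A|$, $\Theta\coloneqq\sum_{a\in A}x_a\partial_a$, $w\coloneqq\sum_{a\in A}w_a$, and
\begin{equation}\label{e.beta}
\beta\coloneqq\frac1{w(1-w)}\sum_{a\in A,\ b\notin A}\frac{x_aw_b-x_bw_a}{x_a-x_b},\qquad
\gamma\coloneqq\frac{\beta w}{r},\qquad
\delta\coloneqq\frac{\Theta^2\log F}{w(1-w)} .
\end{equation}
The point is that $w$, $\beta$ and $\gamma$ depend only on $x$ and on the gradient of $\log F$. If $rm\ge2$, we also put $f\coloneqq\pi_{aa}/\pi_a$ for $a\in A$. Here $\pi_{aa}$ refers to any two distinct positions with types in $A$.

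\begin{lemma}\label{l.identity}
We have
\begin{equation}\label{e.delta}
\delta=k-m\beta=1-\gamma+(rm-1)(f-\gamma),
\end{equation}
where the last term is omitted if $rm=1$. Moreover, $\beta=0$ if and only if $k=1$. If $2\le k<nm$, then:
\begin{enumerate}
\item when $rm\ge2$, we have $f<\gamma$ for the set of minima and $f>\gamma$ for the set of maxima;
\item $0<\delta<1$ for the set of minima.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $N$ be the number of chosen positions with type in $A$. Then $\E N=kw$ and $\Var N=k\,\Theta^2\log F$. Fix $a\in A$. By \eqref{e.swap}, $\pi_{ab}=(x_a\pi_b-x_b\pi_a)/(x_a-x_b)$ for $b\notin A$, so
\begin{equation}\label{e.pairs}
\E[N(k-N)]=rm^2\sum_{b\notin A}\pi_{ab}=km\beta\,w(1-w).
\end{equation}
In particular, $\beta\ge0$, with equality exactly when $k=1$. Since
\[
\Var N=\E N\cdot\E(k-N)-\E[N(k-N)],
\]
we get $\delta=k-m\beta$.

Next, counting the companions of a chosen position gives
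\[
(k-1)\pi_a=(rm-1)\pi_{aa}+m\sum_{b\notin A}\pi_{ab}.
\]
Divide by $\pi_a=kw/(rm)$ and use \eqref{e.pairs}. The result is $k-1=(rm-1)f+m\beta-rm\gamma$, which completes \eqref{e.delta}.

Let $2\le k<nm$ and $rm\ge2$. By \eqref{e.pairs}, $\gamma=\sum_{b\notin A}\pi_{ab}\big/\sum_{b\notin A}\pi_b$ is a weighted average of the numbers $\pi_{ab}/\pi_b$. For $b\notin A$, write $P^m/\bigl((1+x_az)^2(1+x_bz)\bigr)=\sum q_lz^l$. Then
\[
\frac{\pi_a}{\pi_{aa}}=1+\frac{\rho(x_b)}{x_a},\qquad
\frac{\pi_b}{\pi_{ab}}=1+\frac{\rho(x_a)}{x_a},\qquad\text{where }
\rho(y)\coloneqq\frac{q_{k-1}+yq_{k-2}}{q_{k-2}+yq_{k-3}} .
\]
The polynomial $\sum q_lz^l$ has only negative roots and has degree $nm-3\ge k-2$. So Newton's inequalities \cite[Theorem~51]{HLP} give $q_{k-2}^2>q_{k-1}q_{k-3}$, and $\rho$ is strictly increasing. Thus $f-\pi_{ab}/\pi_b$ has the sign of $x_a-x_b$, which proves (a).

Finally, let $2\le k<nm$ and let $A$ be the set of minima. Then $\delta>0$ because $N$ is not constant, and $\delta\le1-\gamma<1$ by \eqref{e.delta} and (a).
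\end{proof}

\subsection{The shape of a local maximum}

\begin{proposition}\label{p.local}
Suppose that the comparison is nontrivial and that $R$ has a local maximum at a nonconstant $x\in\R_{++}^n$. Then $2\le k_i<nm_i$ for $i=1,2$, and:
\begin{enumerate}
\item \Cd0 and \Cd1 do not both hold.
\item $m_1\ne m_2$, and up to order and scale $x=(y,1,\dots,1)$, where $y<1$ if $m_1>m_2$, and $y>1$ if $m_1<m_2$.
\item If \Cd0 holds, then $n-1<t_2<n$ and \Cd{1/2} fails.
\end{enumerate}
\end{proposition}

Part (a) is the heart of Theorem~\ref{t.main}. We prove (a) and (b) now, and (c) in the next subsection.

\begin{proof}[Proof of parts \textup{(a)} and \textup{(b)}]
At $x$, the functions $\log F_1$ and $\log F_2$ have the same gradient. So they have the same $w_a$, $w$, $\beta$ and $\gamma$. If $k_i=nm_i$ for one $i$, then all $w_a$ are equal, and the same equation holds for the other $i$. If $k_i=1$ for one $i$, then $\beta=0$, and $k_i=1$ for the other $i$ too. Both cases are trivial, so $2\le k_i<nm_i$. Since $\Theta^2\log R\le0$, for either choice of $A$ we have
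\begin{equation}\label{e.second}
\delta_2\le\delta_1 .
\end{equation}

Take for $A$ the set of minima. By \eqref{e.delta} and \eqref{e.second},
\[
\frac{k_1-\delta_1}{m_1}=\beta=\frac{k_2-\delta_2}{m_2}\ge\frac{k_2-\delta_1}{m_2},\qquad 0<\delta_1<1 .
\]
The affine function $d\mapsto(k_2-d)/m_2-(k_1-d)/m_1$ is not identically zero. If it were nonnegative at $0$ and at $1$, it would be positive at $\delta_1$. This proves (a). Also, $m_1=m_2$ would give $|k_1-k_2|=|\delta_1-\delta_2|<1$, which is a trivial comparison.

\smallskip
\noindent\textbf{One extreme entry is simple.}
Let $A$ be the set of minima if $m_1>m_2$, and the set of maxima if $m_1<m_2$. Suppose that $r\ge2$, and replace two entries equal to $x_a$, $a\in A$, by $x_a\pm\varepsilon$. This multiplies $P$ by $1-\varepsilon^2z^2/(1+x_az)^2$, so it changes $\log F_i$ by
\[
-w_af_i\,\varepsilon^2/x_a^2+O(\varepsilon^4).
\]
Maximality gives $f_2\ge f_1$. But then Lemma~\ref{l.identity} yields
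\[
\delta_2-\delta_1=(rm_2-1)(f_2-f_1)+r(m_2-m_1)(f_1-\gamma)>0,
\]
contrary to \eqref{e.second}. So $r=1$.

\smallskip
\noindent\textbf{There are only two distinct entries.}
This step uses only that $x$ is a critical point, so we may assume $m_1>m_2$. Suppose that $x_a,x_b,x_c$ are distinct, and let $U\coloneqq(1+x_az)(1+x_bz)(1+x_cz)$. By moving these three entries we can change $U$ into $U+\varepsilon z\ell(z)$, for any real polynomial $\ell$ of degree at most $2$ and all small $\varepsilon$. The derivative of $\log F_i$ with respect to $\varepsilon$ is a positive multiple of
\[
L_i(\ell)\coloneqq[z^{k_i-1}]\,\bigl(\ell\,P^{m_i}/U\bigr).
\]
Hence $L_2(\ell)=0$ implies $L_1(\ell)=0$.

The polynomial $q\coloneqq P^{m_2}/U$ has degree $D\coloneqq nm_2-3$, and all its roots are negative. Let $h\coloneqq k_2-1\in[1,D+1]$. For each sign, choose $\ell_\pm\ne0$ of degree at most $2$ such that the coefficients of $\ell_\pm q$ of degrees $h$ and $h\pm1$ vanish. The polynomial $(\ell_\pm q)(-z)$ has at least $D$ positive roots, counted with multiplicity. By Descartes' rule of signs, its remaining $D+1$ coefficients are nonzero and alternate in sign. The two omitted degrees are consecutive, so the remaining degrees alternate in parity. Therefore the remaining coefficients of $\ell_\pm q$ all have the same sign, which we take to be positive.

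Let $\ell\coloneqq\ell_++\ell_-$. The coefficients of $\ell q$ of degrees $0,\dots,D+2$ are positive, except for a zero at the interior degree $h$. Multiplying by $P^{m_1-m_2}$ gives a polynomial whose coefficients of degrees $0,\dots,nm_1-1$ are all positive. So $L_2(\ell)=0<L_1(\ell)$, a contradiction. This proves (b).
\end{proof}

\subsection{The remaining one-parameter family}

If \Cd0 holds and \Cd1 fails, then $m_1>m_2$, and there are unique numbers $s\in[0,1)$ and $\tau>0$ with
\begin{equation}\label{e.line}
k_i=s+\tau m_i\qquad(i=1,2).
\end{equation}
In this situation, \Cd{d} holds if and only if $d\le s$.

Say that a continuous function on $(0,1)$ has \emph{type $(+,-)$} if, for some $y_*\in[0,1]$, it is positive on $(0,y_*)$ and negative on $(y_*,1)$. A dot denotes $y\,d/dy$. Suppose that $\dot u=gu+\sigma$ on $(0,1)$, with $g$ continuous. Multiplying by a positive integrating factor proves the following:
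\begin{enumerate}[label=(S\arabic*)]
\item if $\sigma$ has type $(+,-)$ and $u>0$ near $0$, then $u$ has type $(+,-)$;
\item if $\sigma<0$ everywhere and $u<0$ near $0$, then $u<0$ everywhere.
\end{enumerate}

\begin{proof}[Proof of part \textup{(c)} of Proposition~\ref{p.local}]
By (a), we are in the situation of \eqref{e.line}, with $\tau\le t_1\le t_2<n$. By (b), it suffices to study the lists $(y,1,\dots,1)$ with $0<y<1$. Put $\nu\coloneqq n-1\ge1$. We must exclude a local maximum if $t_2\le\nu$, and also if $t_2>\nu$ and $s\ge1/2$.

Let $\omega_i(y)\in(0,1)$ be the value of $w$ for $F_i$, with $A=\{1\}$. Then $(\log R)\dot{\ }=\omega_2-\omega_1$. By \eqref{e.beta}, \eqref{e.delta} and \eqref{e.line},
\begin{equation}\label{e.Riccati}
\dot\omega_i=s\,\omega_i(1-\omega_i)+m_iT(y,\omega_i),\qquad
T(y,\omega)\coloneqq\tau\omega(1-\omega)-\frac{\nu\omega-y(1-\omega)}{1-y}.
\end{equation}
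The quadratic $T(y,\cdot)$ is positive at $0$ and negative at $1$. So it has a unique zero $\omega_0(y)\in(0,1)$, which is simple, and on $(0,1)$ it has the sign of $\omega_0-\omega$. Put $\delta_0\coloneqq\dot\omega_0/(\omega_0(1-\omega_0))$. Subtracting equations, we find continuous functions $g$ and $\tilde g$ such that
\begin{align}
(\omega_0-\omega_1)\dot{\ }&=g\cdot(\omega_0-\omega_1)+(\delta_0-s)\,\omega_0(1-\omega_0),\label{e.ode1}\\
(\omega_1-\omega_2)\dot{\ }&=\tilde g\cdot(\omega_1-\omega_2)+(m_1-m_2)\,T(y,\omega_1).\label{e.ode2}
\end{align}

Let us compute $\delta_0$. With $u\coloneqq\tau\omega_0$, the equation $T=0$ reads
\[
y(\tau-u)(1-u)=u(\nu-\tau+u).
\]
The numbers $1-u$ and $\nu-\tau+u$ have the same sign, and their sum is $n-\tau>0$. So both are positive. Logarithmic differentiation shows that $u$ increases strictly with $y$, and that
\begin{equation}\label{e.delta0}
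\frac1{\delta_0}=1+Z,\qquad Z\coloneqq\frac{(n-\tau)\,u}{\nu-\tau+u}\cdot\frac{\tau-u}{\tau(1-u)}>0 .
\end{equation}
Moreover,
\begin{equation}\label{e.Z}
\frac{d\log Z}{du}=\frac{\nu-\tau}{u(\nu-\tau+u)}+\frac{\tau-1}{(\tau-u)(1-u)}
=\frac{(\nu-\tau)(1-y)+(\nu-1)y}{u(\nu-\tau+u)} .
\end{equation}
The behavior of $\omega_i$ near $y=0$ can be read from
\[
F_i^{k_i}=\sum_l\binom{m_i}{l}\binom{\nu m_i}{k_i-l}y^l .
\]

\smallskip
\noindent\textbf{Case $t_2\le\nu$.}
If $s=0$, then $\delta_0-s>0$. If $s>0$, then $\tau<\nu$, and $\delta_0$ is strictly decreasing by \eqref{e.Z}. Either way, $\delta_0-s$ has type $(+,-)$. As $y\to0$,
\[
\omega_i\sim\frac{y}{\nu-(k_i-1)/m_i},\qquad\dot\omega_i\sim\omega_i .
\]
Since \Cd1 fails, $\omega_1>\omega_2$ near $0$. By \eqref{e.Riccati}, $m_1T(y,\omega_1)\sim(1-s)\omega_1$, so $\omega_0>\omega_1$ near $0$. Applying (S1) to \eqref{e.ode1}, we see that $\omega_0-\omega_1$, and hence $T(y,\omega_1)$, has type $(+,-)$. Applying (S1) to \eqref{e.ode2}, we get the same for $\omega_1-\omega_2$. Thus $R$ decreases strictly and then increases strictly, where one stage may be absent. It has no local maximum for $0<y<1$.

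\smallskip
\noindent\textbf{Case $t_2>\nu$ and $s\ge1/2$.}
Now $\tau>(k_2-1)/m_2\ge\nu$, so $1\le\nu<\tau<t_1<t_2$. Since $u<1$, the first factor of $Z$ in \eqref{e.delta0} exceeds $1$, and the second is at least $1$. Hence $\delta_0<1/2\le s$. As $y\to0$,
\[
\omega_i\to1-\nu/t_i\in(0,1),\qquad\dot\omega_i\to0 .
\]
So $\omega_1<\omega_2$ near $0$, and by \eqref{e.Riccati} also $\omega_0<\omega_1$ near $0$. Applying (S2) to \eqref{e.ode1} and then to \eqref{e.ode2} gives $\omega_1<\omega_2$ on $(0,1)$. So $R$ has no critical point there.
\end{proof}

\section{Proofs of the comparison theorems}\label{s.proofs}

\subsection{Lists of zeros and ones}

Assume \Cd0. For real $v\ge t_2$, put
\[
\Psi(v)\coloneqq\frac1{k_2}\log\binom{vm_2}{k_2}-\frac1{k_1}\log\binom{vm_1}{k_1},
\]
so that $\log R(\one_j)=\Psi(j)$.

\begin{lemma}\label{l.Psi}
Assume \Cd0, that $(k_1,m_1)\ne(k_2,m_2)$, and that $k_1,k_2$ are not both $1$.
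\begin{enumerate}
\item If \Cd1 holds, then $\Psi$ is strictly increasing.
\item If \Cd1 fails and $s\le1/2$ in \eqref{e.line}, then $\Psi$ is strictly decreasing.
\item If \Cd1 fails, then $\{v\ge t_2:\Psi(v+1)\ge\Psi(v)\}$ is a bounded interval, possibly empty.
\end{enumerate}
\end{lemma}

\begin{proof}
Differentiating gives
\[
\Psi'(v)=\int_0^\infty e^{-v\lambda}\bigl(\phi_2(\lambda)-\phi_1(\lambda)\bigr)\,d\lambda,\qquad
\phi_i(\lambda)\coloneqq\frac1{k_i}\sum_{l=0}^{k_i-1}e^{l\lambda/m_i}=\frac{e^{t_i\lambda}-1}{k_i(e^{\lambda/m_i}-1)} .
\]
The function $H(u)\coloneqq\log\int_0^1e^{u\xi}d\xi$ is strictly convex, and $1/2<H'(u)<1$ for $u>0$. We have
\[
\log(\phi_2/\phi_1)=\bigl[H(t_2\lambda)-H(t_1\lambda)\bigr]-\bigl[H(\lambda/m_2)-H(\lambda/m_1)\bigr].
\]

(a) If $m_1\le m_2$, the first bracket is nonnegative, the second is nonpositive, and they are not both zero. If $m_1>m_2$, the interval $[t_1,t_2]$ is at least as long as $[1/m_1,1/m_2]$, starts no earlier, and is different from it. In both cases $\phi_2>\phi_1$.

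(b) Here $t_2-t_1=s(1/m_2-1/m_1)$, so the bounds on $H'$ give $\phi_2<\phi_1$.

(c) The set is bounded because
\[
\Psi'(v)=\frac1{2v^2}\Bigl(\frac{k_2-1}{m_2}-\frac{k_1-1}{m_1}\Bigr)+O(v^{-3}).
\]
The failure of \Cd1 also implies that $\phi_2<\phi_1$ for small $\lambda>0$ and for large $\lambda$. The function
\[
(e^{\lambda/m_1}-1)(e^{\lambda/m_2}-1)(\phi_2-\phi_1)
\]
is a nonzero linear combination of at most seven real exponentials. By Rolle's theorem, it has at most six real zeros, counted with multiplicity. At least three are at $\lambda=0$. So $\phi_2-\phi_1$ changes sign on $(0,\infty)$ either twice or not at all. In the second case the set is empty.

In the first case, write
\[
\Delta(v)\coloneqq\Psi(v+1)-\Psi(v)=\int_0^\infty e^{-v\lambda}\rho(\lambda)\,d\lambda,\qquad
\rho\coloneqq\frac{1-e^{-\lambda}}{\lambda}(\phi_2-\phi_1).
\]
Then $\rho\ge0$ on an interval $[\lambda_1,\lambda_2]$, and $\rho\le0$ elsewhere. Given $v_1<v_2<v_3$, there are $\alpha_1,\alpha_3>0$ such that
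\[
\chi(\lambda)\coloneqq1-\alpha_1e^{(v_2-v_1)\lambda}-\alpha_3e^{-(v_3-v_2)\lambda}
\]
vanishes at $\lambda_1$ and $\lambda_2$. Since $\chi$ is concave, $\chi\rho\ge0$. Integrating against $e^{-v_2\lambda}$ gives $\Delta(v_2)\ge\alpha_1\Delta(v_1)+\alpha_3\Delta(v_3)$. So $\{\Delta\ge0\}$ is an interval.
\end{proof}

\subsection{From local to global maxima}

From now on the comparison is nontrivial. We regard $R$ as a function on $\{x\in\R_+^n:F_1(x)>0\}$. If a global maximizer has $j$ positive entries, these entries maximize $R$ on $\R_{++}^j$. So Proposition~\ref{p.local} applies with $n$ replaced by $j$, unless $t_1=t_2=j$, in which case $R=1$ on $\R_{++}^j$.

\begin{lemma}\label{l.exists}
If $t_1<t_2$ or $t_2<t_1\le1$, then $R$ attains its maximum.
\end{lemma}

\begin{proof}
Normalize $1=x_1\ge\dots\ge x_n\ge0$. If $t_1\le1$, then $F_1>0$ on this compact set, and we are done. Let $1<t_1<t_2$ and $\xi\coloneqq x_{\lceil t_1\rceil}>0$. Comparing $E_{k_i}(x^{(m_i)})$ with its largest term, we see that $F_i$ lies between two positive constant multiples of
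\[
G_i\coloneqq\exp\Bigl(\frac1{t_i}\int_0^{t_i}\log x_{\lceil u\rceil}\,du\Bigr).
\]
We have $G_2^{t_2}\le G_1^{t_1}\xi^{t_2-t_1}$ and $G_1\ge\xi^{1-1/t_1}$. Hence $G_2/G_1\le\xi^{1/t_1-1/t_2}$, and $R\to0$ uniformly as $\xi\to0$. The sets $\{\xi\ge\varepsilon\}$ are compact, and $R$ is continuous on them.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.constant}]
By \Cd0, $F_1(x)=0$ implies $F_2(x)=0$. So we must show that $\sup R$ is attained at some $\one_j$. If $t_1<t_2$, a maximizer exists by Lemma~\ref{l.exists}, and its positive entries are equal by Proposition~\ref{p.local}(c).

Now let $t_1=t_2=t<n$. The hypothesis says that $m_1<m_2$ or $t$ is an integer. On the compact set $\{p\in[0,1]^n:\sum p_a=t\}$, consider
\[
Q(p)\coloneqq\frac{\Pi_2(p)^{1/m_2}}{\Pi_1(p)^{1/m_1}},\qquad
\Pi_i(p)\coloneqq[z^{k_i}]\prod_{a=1}^n(1-p_a+p_az)^{m_i}.
\]
The numbers $\Pi_i(p)$ are positive, because $t$ lies between the number of coordinates equal to $1$ and the number of positive coordinates. So $Q$ is continuous.

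A list $x$ with more than $t$ positive entries can be rescaled so that the numbers $p_a=x_a/(1+x_a)$ add up to $t$, and then $R(x)^t=Q(p)$. A list with exactly $t$ positive entries has $R(x)^t=1=Q(\one_t)$. Hence $\sup R^t\le\max Q$.

Let $p$ maximize $Q$. Suppose it has $h$ coordinates equal to $1$ and $j$ coordinates in $(0,1)$. If $j=0$, then $Q(p)=1=R(\one_t)^t$, and we are done. Otherwise, $u\coloneqq t-h$ and $v\coloneqq j-u$ are positive. The $j$ numbers $p_a/(1-p_a)$ with $0<p_a<1$ maximize on $\R_{++}^j$ the ratio with parameters $(um_1,m_1)$ and $(um_2,m_2)$. This comparison is nontrivial and again satisfies the hypotheses of the theorem. By Proposition~\ref{p.local}(c), those $j$ numbers are equal. Therefore
\[
Q(p)=G(u,v)\coloneqq\binom{(u+v)m_2}{um_2}^{1/m_2}\Big/\binom{(u+v)m_1}{um_1}^{1/m_1},
\qquad u\le t,\quad v\le n-t .
\]
The function $G$ is symmetric in $u$ and $v$. Also $\log G(u,v)=u\Psi(u+v)$, where $\Psi$ is formed with the parameters $(um_i,m_i)$.

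If $m_1<m_2$, Lemma~\ref{l.Psi}(a) shows that $G$ increases in $v$, and by symmetry in $u$. So $Q(p)\le G(t,n-t)=R(\one_n)^t$. If $m_1>m_2$, then $t$ is an integer and $s=0$. Lemma~\ref{l.Psi}(b) gives $Q(p)\le G(u,0)=1=R(\one_t)^t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.main}]
Conditions \Cd0 and \Cd1 imply \Cd{1/2}. So Theorem~\ref{t.constant} and Lemma~\ref{l.Psi}(a) give $R\le R(\one_n)$, which is \eqref{e.comp}.

Suppose that equality holds at a list $x$ with $j$ positive entries and $F_1(x)>0$. Then $x$ maximizes $R$. Either its positive entries are equal, by Proposition~\ref{p.local}(a), or $t_1=t_2=j<n$. In both cases $R(x)=R(\one_j)$. Since $\Psi$ is strictly increasing, $j=n$, and $x$ is constant.

For the converse, note that as $y\to\infty$, $F_i(y,1,\dots,1)$ has order of magnitude $y^{\min(1,1/t_i)}$. Hence
\begin{equation}\label{e.blowup}
t_1>\max(1,t_2)\quad\Longrightarrow\quad R(y,1,\dots,1)\to\infty .
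\end{equation}
So \Cd0 is necessary when $k_1>m_1$. If \Cd0 holds and \Cd1 fails, then Lemma~\ref{l.Psi}(c) gives $R(\one_{n-1})>R(\one_n)$ for all large $n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.criterion}]
(a) Suppose that \eqref{e.comp} fails for some list, so that $n\ge2$. We look for a counterexample of the stated form.
\begin{itemize}
\item If $t_1<t_2$ or $t_2<t_1\le1$, take a maximizer of $R$, given by Lemma~\ref{l.exists}. By Proposition~\ref{p.local}(b), it has the stated form up to order and scale.
\item If $t_1>\max(1,t_2)$, use \eqref{e.blowup}.
\item If $t_1=t_2$, then $m_1>m_2$ by Theorem~\ref{t.main}. The same theorem, with the two means exchanged, shows that $(2,1,\dots,1)$ is a counterexample.
\end{itemize}

(b) Assume that $\Psi(\lceil t_2\rceil)\le\Psi(n)$ and $\Psi(n-1)\le\Psi(n)$. If \Cd1 holds, Theorem~\ref{t.main} applies. Otherwise Lemma~\ref{l.Psi}(b) forces $s>1/2$, so \Cd{1/2} holds. By Theorem~\ref{t.constant}, it remains to check that $\Psi(j)\le\Psi(n)$ for $\lceil t_2\rceil\le j\le n$. The interval of Lemma~\ref{l.Psi}(c) contains $n-1$. So on this range of integers $\Psi$ is first decreasing and then nondecreasing, where the first stage may be absent. Its maximum is therefore attained at an endpoint.
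\end{proof}

\subsection{Related results and a question}

\begin{remark}
When $m$ divides $m'$, Corollary~\ref{c.twosided} has a short direct proof. We may assume that $m=1$ and that $x$ is positive. The second inequality says that $E_{km'}(x^{(m')})\ge E_k(x)^{m'}$, which is clear on expanding $P^{m'}$. For the first, Newton's inequalities provide $\lambda>0$ such that $P$ is dominated coefficientwise by $\sym_k(x)^k\lambda^{-k}(1+\lambda z)^n$, and one takes $m'$-th powers. This argument does not compare $m$ with $m+1$ when $m\ge2$.
\end{remark}

\begin{remark}
In \cite{BIP}, the lower bound in \eqref{e.BIP} is derived from an inequality for the permanental mean $\mathsf{pm}(M)\coloneqq(\per M/n!)^{1/n}$ that holds for every nonnegative $n\times n$ matrix $M$. Repeating the list corresponds to replacing $M$ by $M\otimes J_m$, where $J_m$ is the $m\times m$ matrix of ones. For bounds on such permanents, see \cite{Brualdi,HKV}.

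Monotonicity in $m$ is false in that generality. Let $M$ be the sum of the $4\times4$ identity matrix and the matrix of a $4$-cycle. Then $\per M=2$ and $\per(M\otimes J_2)=2^4\sum_l\binom2l^4=288$, so
\[
\mathsf{pm}(M\otimes J_2)^8=\tfrac1{140}>\tfrac1{144}=\mathsf{pm}(M)^8 .
\]
\end{remark}

Muirhead means are powers of the permanental means of the matrices $(x_a^{\alpha_b})_{a,b}$. Corollary~\ref{c.monotone}(a) covers the case where the exponents $\alpha_b$ take two values. We have not been able to settle the general case.

\begin{question}
If $M=(x_a^{\alpha_b})_{a,b}$ with $x_a>0$ and $\alpha_b\ge0$, is the sequence $m\mapsto\mathsf{pm}(M\otimes J_m)$ nonincreasing?
\end{question}

\begin{thebibliography}{CHMW}

\bibitem[BIP]{BIP} J.~Bochi, G.~Iommi, M.~Ponce, \emph{The Hal\'asz--Sz\'ekely barycenter}, arXiv:2103.05182 (2021).

\bibitem[Br]{Brualdi} R.~A.~Brualdi, \emph{Permanent of the direct product of matrices}, Pacific J. Math. 16 (1966), 471--482.

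\bibitem[Ca]{Carlson} B.~C.~Carlson, \emph{A hypergeometric mean value}, Proc. Amer. Math. Soc. 16 (1965), 759--766.

\bibitem[CT]{CT} B.~C.~Carlson, M.~D.~Tobey, \emph{A property of the hypergeometric mean value}, Proc. Amer. Math. Soc. 19 (1968), 255--262.

\bibitem[CHMW]{CHMW} F.~Cellarosi, D.~Hensley, S.~J.~Miller, J.~L.~Wellens, \emph{Continued fraction digit averages and Maclaurin's inequalities}, Exp. Math. 24 (2015), 23--44; arXiv:1402.0208.

\bibitem[CDL]{CDL} X.-H.~Chen, A.~P.~Dempster, J.~S.~Liu, \emph{Weighted finite population sampling to maximize entropy}, Biometrika 81 (1994), 457--469.

\bibitem[HS]{HS} G.~Hal\'asz, G.~J.~Sz\'ekely, \emph{On the elementary symmetric polynomials of independent random variables}, Acta Math. Acad. Sci. Hungar. 28 (1976), 397--400.

\bibitem[HLP]{HLP} G.~H.~Hardy, J.~E.~Littlewood, G.~P\'olya, \emph{Inequalities}, 2nd ed., Cambridge University Press, 1952.

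\bibitem[Ho]{Hoeffding} W.~Hoeffding, \emph{On the distribution of the number of successes in independent trials}, Ann. Math. Statist. 27 (1956), 713--721.

\bibitem[HKV]{HKV} Y.~Huang, N.~Kashyap, P.~O.~Vontobel, \emph{Degree-$M$ Bethe and Sinkhorn permanent based bounds on the permanent of a non-negative matrix}, arXiv:2306.02280 (2023).

\end{thebibliography}

\end{document}
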